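\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}

\title{On topological bounds for Hodge and Chern numbers\\ of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

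\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, the polynomials in the Hodge and Chern numbers of compact complex manifolds that can be bounded in terms of the Betti numbers. This solves the non-K\"ahler version of a problem settled by Kotschick for projective manifolds. From dimension four on, only the obvious bounds exist. In dimension three there are two more: we show that the numbers of holomorphic one-forms and two-forms on any compact complex threefold are bounded linearly by $b_1$ and $b_2$. We also determine which Hodge numbers are fixed up to finite ambiguity by the underlying smooth manifold.
\end{abstract}

\section*{Introduction}

In \cite{Ste}, Stelzig determines the rational linear combinations of Hodge and Chern numbers that are topological invariants of compact complex manifolds. The question goes back to Hirzebruch \cite{Hir} and had been answered in the K\"ahler case in \cite{Kot}, \cite{KS}. Very few combinations turn out to be invariant, but the topology may restrict a number without determining it. This leads to the following problems:

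\begin{enumerate}
\item Which combinations of Hodge and Chern numbers can be bounded in terms of the Betti numbers?
\item Which Hodge numbers take only finitely many values on the complex structures of any given closed smooth manifold?
\end{enumerate}

For K\"ahler manifolds, and for all surfaces, every Hodge number is at most a Betti number. For projective manifolds, Kotschick \cite{Kot} solved the first problem for linear combinations of Chern numbers. On a general compact complex manifold, the Fr\"olicher inequality $b_k\leq\sum_{p+q=k}h^{p,q}$ points the wrong way. Indeed, some Hodge numbers are unbounded on the complex structures of Sommese on $T^4\times S^2$ \cite{Som} and of LeBrun on $K3\times S^2$ \cite{LeB}. Viaclovsky \cite{Via} recently showed that $h^{0,1}$ and $h^{0,2}$ are unbounded even on $S^6$, starting from the structures of Alp\"oge and Claude described in \cite{Eng}.\medskip

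In this article we solve both problems in all dimensions. Four quantities are bounded for classical reasons: the number of components $h^{0,0}=b_0$, the geometric genus $h^{n,0}\leq b_n$, the Euler characteristic $\chi$ and the signature $\sigma$. Our first result says that this list is incomplete.

\begin{thmintro}\label{A}
Every connected compact complex threefold satisfies
\[
h^{2,0}\leq 2b_2+15\qquad\text{and}\qquad h^{1,0}\leq \tfrac12 b_1+2b_2+15 .
\]
If its algebraic dimension is not $1$, then $h^{2,0}\leq b_2+3$.
\end{thmintro}

On a threefold, holomorphic one-forms need not be closed and holomorphic two-forms may be exact. Theorem \ref{A} thus bounds forms that de Rham cohomology does not see. Earlier bounds of this kind, such as those for $S^6$ in \cite{LRS}, rest on the absence of meromorphic functions.\medskip

The second result says that there are no further bounds. Call a numerical invariant of compact complex $n$-folds \textbf{Betti-bounded} if it is bounded on every set of $n$-folds on which $\sum_k b_k$ is bounded.

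\begin{thmintro}\label{B}
A rational linear combination of (resp.\ polynomial in) the Hodge and Chern numbers of compact complex $n$-folds is Betti-bounded if and only if it is a linear combination of (resp.\ polynomial in)
\begin{enumerate}
\item $h^{0,0}$, $h^{1,0}$, $h^{2,0}$, $h^{3,0}$ and $\chi$, for $n=3$,
\item $h^{0,0}$, $h^{n,0}$, $\chi$ and $\sigma$, for $n\geq4$.
\end{enumerate}
\end{thmintro}

Here two expressions are identified if they agree on all $n$-folds, and $\sigma=0$ for odd $n$. For $n\leq2$, all Hodge and Chern numbers are Betti-bounded.

\begin{thmintro}\label{C}
Let $n\geq3$ and $0\leq p,q\leq n$. The Hodge number $h^{p,q}$ takes finitely many values on the complex structures of each closed smooth $2n$-manifold if and only if either $p,q\in\{0,n\}$, or $n=3$ and $q\in\{0,3\}$.
\end{thmintro}

We prove Theorem \ref{A} in Section \ref{sec:three}, by way of the algebraic reduction. The main case is a fibration over a curve whose fibres have Kodaira dimension zero. The fibres carry no polarization in general, so the positivity theorems of Hodge theory are not available. We show instead that $b_2$ controls the genus of the base and the local monodromy. A Fuchs-type relation for the Wronskian of the periods of a two-form then limits the order to which the form can vanish along a fibre.\medskip

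For Theorem \ref{B} we follow the method of \cite{KS}, \cite{Ste} and use the Hodge ring to reduce to finitely many construction problems. There are three in dimension three and four in dimension four, each asking for a sequence of manifolds with bounded Betti numbers. The examples of Sommese and LeBrun solve two of them. We solve the other five in Section \ref{sec:constr} and conclude in Section \ref{sec:bounded}.\medskip

Our results restrict the invariants of a complex structure on a given manifold. They do not give an obstruction to the existence of such a structure. Section \ref{sec:open} lists the questions about boundedness that remain.\medskip

\textbf{Notations and conventions:} Unless stated otherwise, $n$-folds are compact complex manifolds of pure dimension $n$, possibly disconnected. Disconnected ones are only needed for the statement on polynomials. We use that $\chi=\sum(-1)^{p+q}h^{p,q}$ and, by the index theorem, $\sigma=\sum(-1)^qh^{p,q}$. We write $K=\Oh(-2)$ for the canonical bundle of $\CP^1$.

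\section{Preliminaries: The Hodge ring and families of tori}\label{sec:prelim}

The Hodge ring $\cH_\ast\subseteq\Q[x,y,z]$ is the graded $\Q$-algebra spanned by the polynomials $h(X)=\sum h^{p,q}(X)x^py^qz^{\dim X}$. A linear combination of Hodge numbers of $n$-folds is a linear form on $\cH_n$. We need the following description from \cite[Section 2]{Ste}, whose algebraic part is due to van Dobben de Bruyn \cite{vDdB}.

\begin{thm}\label{thm:ring}
The space $\cH_n$ consists of all $\sum_{0\leq p,q\leq n}h^{p,q}x^py^qz^n$ with $h^{p,q}=h^{n-p,n-q}$. The algebra $\cH_\ast$ is generated by
\[
A=(1+xy)z,\quad B=(x+y)z,\quad C=xyz^2,\quad D=(x+xy^2)z^2.
\]
\end{thm}

Next, let $\cF$ be a holomorphic subbundle of rank $g$ of the trivial bundle over $\CP^1$ with fibre $H^1(T^{2g},\C)$, such that $\cF_t\cap\overline{\cF_t}=0$ for all $t$. Let $\cQ$ be the quotient bundle. Then
\[
f:X(\cF):=\cF^\vee/H_1(T^{2g},\Z)\longrightarrow\CP^1
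\]
is a holomorphic family of complex tori. Its total space is diffeomorphic to $T^{2g}\times S^2$, and $R^qf_*\Omega^p_{X(\cF)/\CP^1}=\Lambda^p\cF\otimes\Lambda^q\cQ$. Differentiation of sections defines an $\Oh$-linear map $\theta:\cF\to\cQ\otimes K$. It extends as a derivation to maps
\[
\theta^{p,q}:\Lambda^p\cF\otimes\Lambda^q\cQ\longrightarrow\Lambda^{p-1}\cF\otimes\Lambda^{q+1}\cQ\otimes K.
\]

\begin{lem}\label{lem:tori}
Suppose that $\cF$ is a sum of line bundles of negative degree. Then $X=X(\cF)$ has $h^{p,0}=0$ for $p\geq1$, and $h^{0,1}=h^0(\cQ)$. For $p\geq1$,
\begin{align*}
h^{p,1}={}&h^0(\ker\theta^{p,1})+h^1(\coker\theta^{p,0})\\
&+\chi(\Lambda^{p-1}\cF\otimes\cQ\otimes K)-\chi(\Lambda^p\cF)-\chi(\Lambda^{p-1}\cF\otimes K).
\end{align*}
\end{lem}

\begin{proof}
Consider the sequence $0\to f^*K\otimes\Omega^{p-1}_{X/\CP^1}\to\Omega^p_X\to\Omega^p_{X/\CP^1}\to0$. By Griffiths' description of the derivative of the period map \cite{Gri}, the connecting maps for its direct images are, up to sign, the $\theta^{p,q}$. So $R^qf_*\Omega^p_X$ is an extension of $\ker\theta^{p,q}$ by $\coker\theta^{p,q-1}$. It splits, because fibrewise multiplication by $2$ acts on the two pieces by $2^{p+q}$ and $2^{p+q-1}$.

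The Leray spectral sequence gives $h^{p,q}=h^0(R^qf_*\Omega^p_X)+h^1(R^{q-1}f_*\Omega_X^p)$. This yields the first two claims, as well as
\[
h^{p,1}=h^0(\ker\theta^{p,1})+h^0(\coker\theta^{p,0})+h^1(\ker\theta^{p,0})+h^1(\Lambda^{p-1}\cF\otimes K).
\]
For $p\geq1$, neither $\ker\theta^{p,0}$ nor $\Lambda^{p-1}\cF\otimes K$ has sections. The formula now follows from the additivity of Euler characteristics.
\end{proof}

\section{Holomorphic forms on threefolds}\label{sec:three}

In this section we prove Theorem \ref{A}. Let $X$ be a connected threefold. By Stokes' theorem, an exact holomorphic form of top degree on a compact complex manifold vanishes. Hence holomorphic two-forms on $X$ are closed, and
\begin{equation}\label{eq:E}
h^{2,0}(X)\leq b_2(X)+\dim E,
\end{equation}
where $E$ is the space of exact holomorphic two-forms. We also use that on a compact complex surface, holomorphic one-forms and two-forms are closed and inject into de Rham cohomology \cite[Ch.~IV]{BHPV}.

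\subsection{The algebraic reduction}

Let $a$ be the algebraic dimension of $X$. There are a composition $Y\to X$ of blow-ups with smooth centres and a surjective holomorphic map $f:Y\to S$ with connected fibres, onto a projective manifold of dimension $a$, such that all meromorphic functions on $Y$ come from $S$ \cite[\S3]{Uen}. We identify the holomorphic forms on $X$ and $Y$. If $N$ denotes the span of the classes of the exceptional prime divisors of $Y\to X$, then
\begin{equation}\label{eq:N}
H^2(Y,\C)=H^2(X,\C)\oplus N.
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item For every line bundle $L$ on $Y$, a general fibre $F$ of $f$ satisfies $h^0(F,L|_F)\leq1$.
\item If $\omega\in E$ and $\varphi$ is a meromorphic function, then $d\varphi\wedge\omega=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If the first claim fails, $f_*L$ has rank at least two. After twisting by a sufficiently ample line bundle, it has two generically independent sections. Their quotient is a meromorphic function on $Y$ which is not constant on $F$, a contradiction.

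For the second, we may blow up further and regard $\varphi$ as a holomorphic map to $\CP^1$. The top degree form $\varphi^*\omega_{FS}\wedge\omega\wedge\bar\omega$ is exact and nonnegative. It is positive wherever $d\varphi\wedge\omega\neq0$.
\end{proof}

\begin{prop}\label{prop:not1}
If $a\neq1$, then $h^{2,0}(X)\leq b_2(X)+3$.
\end{prop}

\begin{proof}
If $a=0$, linearly independent sections of a vector bundle are independent at a general point, since the coefficients of a shortest pointwise relation would be meromorphic functions. Thus $h^{2,0}\leq3$. If $a=3$, then $E=0$ by Lemma \ref{lem:basic}.

Let $a=2$. By Lemma \ref{lem:basic}, any $\omega\in E$ is a meromorphic multiple of $d\varphi_1\wedge d\varphi_2$, where $\varphi_1,\varphi_2$ are algebraically independent functions. So $\omega=f^*\tau$ for a meromorphic two-form $\tau$ on $S$. Every irreducible curve in $S$ is dominated by a divisor of $Y$, at a general point of which $f$ has the form $(z_1^m,z_2)$. Hence a pole of $\tau$ would produce a pole of $\omega$, and $\tau$ is holomorphic.

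Let $S^\circ\subseteq S$ be a nonempty Zariski open set over which $f$ is smooth. The kernel of $H^2(S,\C)\to H^2(S^\circ,\C)$ is spanned by divisor classes, so $H^0(S,K_S)$ injects into $H^2(S^\circ,\C)$. Therefore $E$ injects into the kernel of $H^2(S^\circ,\C)\to H^2(f^{-1}(S^\circ),\C)$. By the Leray spectral sequence, this kernel has dimension at most $b_1(F)$. Lemma \ref{lem:basic} for $L=K_Y$ gives $b_1(F)\leq2$, and we conclude by \eqref{eq:E}.
\end{proof}

From now on let $a=1$, so that $S$ is a curve, say of genus $g$. After further blow-ups, all fibres have normal crossing support. Let $S^\circ$ be the complement of a nonempty finite set which contains the critical values of $f$ and the images of those exceptional divisors of $Y\to X$ that lie in fibres. Put $Y^\circ=f^{-1}(S^\circ)$, and let $F$ be a very general fibre. By Lemma \ref{lem:basic} for the powers of $K_Y$, its Kodaira dimension is $\kappa(F)\leq0$. Set
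\[
U:=\{\omega\in H^0(Y,\Omega^2_Y)\mid \omega|_F=0\}.
\]
A form $\omega\in U$ is closed, so it has vanishing class on every smooth fibre, and hence restricts to zero there. In a local coordinate $t$ on $S^\circ$ we may therefore write
\[
\omega=dt\wedge\eta,
\]
where $\eta=(\eta_t)$ is a holomorphic family of holomorphic one-forms on the fibres $F_t$. We have $E\subseteq U$, and since $h^{2,0}(F)\leq1$,
\begin{equation}\label{eq:U}
h^{2,0}(X)\leq\dim U+1.
\end{equation}
If $h^{1,0}(F)=0$, then $U=0$ and we are done. So we assume $h^{1,0}(F)>0$.

\begin{lem}\label{lem:ruled}
If $\kappa(F)=-\infty$, then $E=0$.
\end{lem}

\begin{proof}
By the classification of surfaces \cite[Ch.~VI]{BHPV}, almost every $F_t$ is a blow-up of a ruled surface over a curve $\Sigma_t$, and its holomorphic one-forms come from $\Sigma_t$. The class $c_1(Y)$ has degree $2$ on a general ruling. Let $\omega\in E$. The fibre integral of $\omega\wedge\bar\omega\wedge c_1(Y)$ is, almost everywhere,
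\[
\Big(2\int_{\Sigma_t}i\,\eta_t\wedge\bar\eta_t\Big)\,i\,dt\wedge d\bar t\ \geq0.
\]
Its integral over $S$ vanishes because $\omega$ is exact. Hence $\omega=0$.
\end{proof}

In view of \eqref{eq:E}, the remaining case is $\kappa(F)=0$, which we assume for the next two subsections. The minimal model $\pi:F\to F_{min}$ is then a torus, a hyperelliptic surface or a primary Kodaira surface. In particular,
\[
r:=b_1(F)\leq4\qquad\text{and}\qquad h^{1,0}(F)\leq2.
\]

\subsection{Monodromy and the second Betti number}

We have no control over $b_2(Y)$, as the number of blow-ups is not bounded. The following lemma shows that this does no harm.

\begin{lem}\label{lem:exc}
If a class in $N$ restricts to zero on $F$, it restricts to zero on $Y^\circ$.
\end{lem}

\begin{proof}
Every curve on $F_{min}$ has a multiple which moves in a pencil. On a torus this follows from the theorem of the square, and on a hyperelliptic surface by passing to a finite cover. On a Kodaira surface every irreducible curve is a fibre of the elliptic fibration. Moreover, a multiple of $K_F$ is an effective divisor whose support contains all $\pi$-exceptional curves.

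Let $\Delta$ be an exceptional prime divisor of $Y\to X$ which dominates $S$. If $\Delta|_F$ had a component not contracted by $\pi$, these two facts would give $h^0(F,m(\Delta+lK_Y)|_F)\geq2$ for suitable $l,m>0$. This contradicts Lemma \ref{lem:basic}, as $F$ is very general.

So the $\Delta|_F$ are nonzero effective $\pi$-exceptional divisors, and no two of them have a common component. Their classes in $H^2(F,\C)$ are thus linearly independent. A class as in the statement is therefore a combination of exceptional divisors lying in fibres, and these do not meet $Y^\circ$.
\end{proof}

Let $\V=R^1f_*\C|_{S^\circ}$. For $p\in S\setminus S^\circ$, let $T_p$ be the local monodromy of $\V$ and put $d_p:=\rk(T_p-\mathrm{Id})$.

\begin{prop}\label{prop:b2}
One has $r(2g-2)+\sum_pd_p\leq b_2(X)$.
\end{prop}

\begin{proof}
Let $j:S^\circ\to S$ be the inclusion. The Euler characteristic of $j_*\V$ is $r(2-2g)-\sum d_p$. So it suffices to bound by $b_2(X)$ the dimension of
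\[
H^1(S,j_*\V)=\operatorname{im}\big(H^1_c(S^\circ,\V)\to H^1(S^\circ,\V)\big).
\]
On the open curve $S^\circ$, the groups $H^0_c$ and $H^2$ of any local system vanish. The Leray spectral sequences therefore factor the natural map $H^2_c(Y^\circ,\C)\to H^2(Y^\circ,\C)$ as
\[
H^2_c(Y^\circ,\C)\twoheadrightarrow H^1_c(S^\circ,\V)\longrightarrow H^1(S^\circ,\V)\hookrightarrow H^2(Y^\circ,\C).
\]
The same map factors through $M:=\ker(H^2(Y,\C)\to H^2(F,\C))$, and by Lemma \ref{lem:exc} through $M/(M\cap N)$. By \eqref{eq:N}, this space has dimension at most $b_2(X)$.
\end{proof}

\subsection{The Wronskian of the periods}

For $\omega=dt\wedge\eta\in U$ and $\gamma\in H_1(F,\C)$, let $P_\gamma(t):=\int_{\gamma_t}\eta_t$, where $\gamma_t$ is the parallel transport of $\gamma$. Then $P_\gamma\,dt$ is a multivalued holomorphic one-form on $S^\circ$. The following is a version of Malgrange's lemma on the asymptotics of period integrals \cite{Mal}. We give the proof to make clear that no K\"ahler metric is involved.

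\begin{lem}\label{lem:periods}
Let $t$ be a coordinate centred at $p\in S\setminus S^\circ$. On every sector of finite angle, the derivatives of $P_\gamma$ satisfy $P_\gamma^{(j)}=O(|t|^{-1-j})$ for all $j\geq0$. If $P_\gamma$ is single-valued near $p$, it is holomorphic at $p$.
\end{lem}

\begin{proof}
Near each point of $f^{-1}(p)$, the function $t\circ f$ is a monomial in suitable coordinates. A partition of unity therefore gives a smooth $(1,0)$-vector field $v$ near $f^{-1}(p)$ which lifts $t\,\partial_t$, and $\eta_t=t^{-1}\iota_v\omega|_{F_t}$. The real and imaginary parts of $v$ transport a fixed cycle to $F_t$ in time $O(|\log|t||)$, so they stretch it by at most a power of $|t|^{-1}$. Thus the periods have moderate growth on sectors. As they span a finite-dimensional space stable under monodromy, each is a finite sum of terms $t^\alpha(\log t)^l\varphi(t)$ with $\varphi$ holomorphic at $0$.

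We claim that $P_\gamma$ is integrable on a small real interval $(0,\varepsilon]$. We may assume that $\gamma$ is integral. Choose a semianalytic triangulation \cite{Loj} of $Z=f^{-1}([0,\varepsilon])$ in which the two end fibres are subcomplexes. The sets $f^{-1}([0,\varepsilon'])$ are deformation retracts of $Z$ and form a neighbourhood basis of $f^{-1}(0)$, so $H_1(Z,f^{-1}(0))=0$. Hence there is a simplicial $2$-chain $\Gamma$ in $Z$ whose boundary is $\gamma_\varepsilon$ plus a cycle in $f^{-1}(0)$. Being compact and semianalytic, $\Gamma$ has finite area. Almost every slice of $\Gamma$ by a fibre $F_t$ represents $\gamma_t$, so
\[
\int_0^\varepsilon|P_\gamma(t)|\,dt\leq\int_\Gamma|\omega|<\infty.
\]

If $P_\gamma\neq0$, then on this interval $P_\gamma=t^c(\log t)^l(\tau(\log t)+o(1))$, where $c$ is the least real part of an exponent in its expansion and $\tau$ is a nonzero trigonometric polynomial with real frequencies. Since $|\tau|$ is bounded away from zero on a set of positive density, integrability forces $c>-1$. Both assertions follow, the first one by Cauchy's estimates.
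\end{proof}

\begin{prop}\label{prop:wronski}
If $0\neq\omega=dt\wedge\eta\in U$ and $\eta$ vanishes to order $\geq\nu$ along the fibre over a point $p_0\in S^\circ$, then $\nu\leq b_2(X)+6$.
\end{prop}

\begin{proof}
The forms $P_\gamma\,dt$ span a quotient of the local system $\V^\vee$, of some rank $m\leq r$. We have $m\geq1$, as a nonzero holomorphic one-form on a surface has a nonzero period. For a local basis $P_1\,dt,\dots,P_m\,dt$, consider
\[
W=\det\big(P_i^{(j)}\big)_{1\leq i\leq m,\ 0\leq j\leq m-1}\cdot(dt)^{m(m+1)/2}.
\]
This expression is nonzero and independent of the coordinate. A change of basis, and hence analytic continuation, multiplies it by a constant. By Lemma \ref{lem:periods} it has moderate growth. So near any $p\in S$ its coefficient is $t^{\beta_p}$ times a unit, for some $\beta_p\in\C$. Divide $W$ by the appropriate power of a meromorphic one-form on $S$ and apply the residue theorem to the logarithmic derivative. This gives
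\[
\sum_{p\in S}\beta_p=m(m+1)(g-1).
\]

On $S^\circ$ we have $\beta_p\geq0$, and $\beta_{p_0}\geq m\nu$ because all $P_i$ are divisible by $t^\nu$ there. At $p\notin S^\circ$, choose the basis so that all but at most $d_p$ of its members are single-valued. By Lemma \ref{lem:periods}, the single-valued members contribute bounded entries to the determinant, and the others contribute entries of size $O(|t|^{-m})$. Thus $\operatorname{Re}\beta_p\geq-md_p$. Altogether,
\[
\nu\leq(m+1)(g-1)+\sum_pd_p.
\]
We now apply Proposition \ref{prop:b2}. If $g\geq1$, the right-hand side is at most $b_2(X)$, because $m+1\leq2r$. If $g=0$, it is at most $-2+b_2(X)+2r\leq b_2(X)+6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $h^{2,0}$, only the case just considered is left. Near a general point $p_0$, the sheaf $f_*\Omega^1_{Y/S}$ is free of rank at most $2$. Vanishing to order $b_2+7$ at $p_0$ therefore imposes at most $2b_2+14$ linear conditions on $U$. By Proposition \ref{prop:wronski}, $\dim U\leq2b_2+14$, and \eqref{eq:U} gives $h^{2,0}\leq2b_2+15$.

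The closed holomorphic one-forms and their conjugates together inject into $H^1(X,\C)$, since pluriharmonic functions on $X$ are constant. Hence $h^{1,0}\leq\frac12b_1+h^{2,0}$.
\end{proof}

\section{Construction of unbounded families}\label{sec:constr}

In each of the following families, the Betti numbers do not depend on the parameter $k\geq2$. The symbol $O(1)$ denotes a quantity which is bounded independently of $k$.

\subsection{Twistor families}\label{sec:twistor}

We first recall the examples of \cite{Som} and \cite{LeB}. Let $f:X_k\to\CP^1$ be the pullback under $t\mapsto t^k$ of the twistor family of a hyperk\"ahler surface $M$. It is diffeomorphic to $M\times S^2$, and $R^2f_*\Oh=\Oh(2k)$. If $M$ is a K3 surface, then $R^1f_*\Oh=0$, so
\begin{equation}\label{eq:K3}
h^{0,1}(X_k)=0,\qquad h^{0,2}(X_k)=2k+1.
\end{equation}
If $M$ is a torus, then $X_k=X(\cF)$ with $\cF=\Oh(-k)^2$ and $\cQ=\Oh(k)^2$, so
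\begin{equation}\label{eq:T4}
h^{0,1}(X_k)=2k+2,\qquad h^{0,2}(X_k)=2k+1,\qquad h^{1,2}(X_k)=h^{1,1}(X_k)\geq4k-4.
\end{equation}
The inequality comes from Lemma \ref{lem:tori}, and the equality before it from $\chi=0$.

\subsection{Threefolds with large $h^{1,1}$}

Let $G=SL_2(\C)$. We use the twisted quotients of $G$ introduced by Ghys \cite{Ghy}, with a twist of order three. Recall that for a cocompact lattice $\Gamma_0\subseteq G$, the natural map $H^1(\Gamma_0\backslash G,\C)\to H^1(\Gamma_0\backslash G,\Oh)$ is an isomorphism \cite{Akh}, \cite{Ghy}.

\begin{prop}\label{prop:h11}
There are threefolds $X_k$ with the Betti numbers of $S^3\times S^3$ such that $h^{0,1}(X_k)=h^{0,2}(X_k)=0$ and $h^{1,1}(X_k)\geq2k-2$.
\end{prop}

\begin{proof}
By \cite{Mye}, the connected sum of $k$ lens spaces $L(3,1)$ contains a null-homotopic knot with hyperbolic complement. For large $m$, the result $M$ of $1/m$-surgery on this knot is hyperbolic \cite{Thu}. It is a rational homology sphere. Since meridian and longitude are null-homotopic in the connected sum, $\Gamma=\pi_1(M)$ surjects onto the free product of $k$ copies of $\Z/3$.

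Lift $\Gamma$ to a lattice in $G$, and let $\rho:\Gamma\to SU(2)$ send a generator of each free factor to $\diag(e^{2\pi i/3},e^{-2\pi i/3})$. Then $\Gamma_0=\ker\rho$ surjects onto a free group of rank $2k-2$. Let $X_k$ be the quotient of $G$ by the action $\gamma\cdot g=\gamma g\rho(\gamma)^{-1}$ of $\Gamma$. It is an oriented $S^3$-bundle over $M=\Gamma\backslash G/SU(2)$, which gives the Betti numbers.

The Dolbeault cohomology of $X_k$ is the $\Z/3$-invariant part of that of $\Gamma_0\backslash G$. Thus $h^{0,1}(X_k)=b_1(M)=0$. Since the canonical bundle of $X_k$ is trivial, also $h^{0,2}(X_k)=0$. The left-invariant one-forms trivialize $\Omega^1$ on $\Gamma_0\backslash G$, and $\Z/3$ acts on their span by the regular representation. Hence $h^{1,1}(X_k)=b_1(\Gamma_0)\geq2k-2$.
\end{proof}

\subsection{Fourfolds with many one-forms}

\begin{prop}\label{prop:h10}
There is a closed $8$-manifold with complex structures $X_k$ such that $h^{p,0}(X_k)\geq2k-1$ for $p=1,2,3$.
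\end{prop}

\begin{proof}
Fix a cocompact lattice $\Gamma\subseteq G$. Glue two copies of $\Gamma\backslash G\times\C$ by
\[
(g',t')=(g\cdot\diag(t^k,t^{-k}),\,t^{-1}).
\]
The result $X_k$ is diffeomorphic to $\Gamma\backslash G\times S^2$, because $G$ is simply connected. Let $\varphi$ and $\varphi_0$ be the lower left and upper left entries of $g^{-1}dg$. They transform by $\varphi'=t^{2k}\varphi$ and $\varphi_0'=\varphi_0+k\,dt/t$. So for $0\leq j\leq2k-2$, the forms $t^j\varphi$, $t^j\varphi\wedge dt$ and $t^j\varphi\wedge\varphi_0\wedge dt$ are holomorphic on all of $X_k$.
\end{proof}

\subsection{Fourfolds with many two-forms and three-forms}

We use a solvmanifold of Nakamura's type \cite{Nak} and a deformation of it. As far as we recall, similar deformations underlie the threefolds of Kasuya and Stelzig with a nonzero Fr\"olicher differential on $E_2^{0,1}$; see the survey \cite{Ste2} for that circle of questions.

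\begin{prop}\label{prop:h20}
For $s\in\{0,1\}$ there are fourfolds $X_{s,k}$, with Betti numbers independent of $k$, such that
\[
h^{1,0}=1,\qquad h^{2,0}=(2-s)k+O(1),\qquad h^{3,0}=2k+O(1).
\]
\end{prop}

\begin{proof}
Let $\alpha\mapsto\alpha'$ be the automorphism of $\Z[i,\sqrt3]$ fixing $i$ and negating $\sqrt3$. The pairs $(\alpha,\alpha')$ form a lattice $\Lambda\subseteq\C^2$. It is preserved by $\diag(u,u^{-1})$, where $u=2+\sqrt3$. Consider the closed manifold
\[
M=\big(\C^2/\Lambda\times\C^*\big)\big/\big\langle(a,b,\zeta)\mapsto(ua,u^{-1}b,u\zeta)\big\rangle .
\]
Declare $v=a+s\zeta^2b$, $w=\bar b$ and $\zeta$ to be holomorphic coordinates. The deck transformations become
\[
(v,w,\zeta)\mapsto(v+\alpha+s\zeta^2\alpha',\ w+\overline{\alpha'},\ \zeta)\qquad\text{and}\qquad(v,w,\zeta)\mapsto(uv,u^{-1}w,u\zeta).
\]
They are holomorphic, so we obtain a threefold $M_s$, fibred by tori over $\C^*/u^\Z$. Put $\delta=d\zeta/\zeta$. The threefold $M_0$ is parallelized by $\delta$, $\zeta^{-1}dv$ and $\zeta\,dw$.

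Let $\varphi_1\,dv+\varphi_2\,dw+\varphi_3\,\delta$ be a holomorphic one-form on $M_1$. The functions $\varphi_1$ and $\varphi_2$ are $\Lambda$-invariant, so they depend on $\zeta$ only, while $\varphi_3$ changes by $-2\zeta^2\varphi_1\alpha'$. For fixed $\zeta$, the derivatives of $\varphi_3$ are thus $\Lambda$-invariant, so $\varphi_3$ is complex affine in $(v,w)$. Its linear part agrees on a lattice with the antilinear function $-2\zeta^2\varphi_1\bar w$. Hence $\varphi_1=0$, and $\varphi_3$ depends on $\zeta$ only. The same argument shows that a holomorphic two-form has no $dv\wedge dw$-term, and that its other coefficients depend on $\zeta$ only. Invariance under $u$ now gives
\[
H^0(M_1,\Omega^1)=\langle\delta,\ \zeta\,dw\rangle,\qquad H^0(M_1,\Omega^2)=\langle\zeta^{-1}dv\wedge\delta,\ \zeta\,dw\wedge\delta\rangle .
\]

The map $\iota(a,b,\zeta)=(a,b,-\zeta)$ is a free holomorphic involution of $M_s$. It is smoothly isotopic to the identity, by rotating $\zeta$. The anti-invariant holomorphic one-forms and two-forms have dimensions $2-s$ and $2$, and the invariant one-forms are the multiples of $\delta$.

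Let $\Sigma_k$ be a hyperelliptic curve of genus $k$. Let $X_{s,k}$ be the quotient of $M_s\times\Sigma_k$ by the product of $\iota$ and the hyperelliptic involution. Since $\iota$ acts trivially on de Rham cohomology, $X_{s,k}$ has the Betti numbers of $M\times S^2$. All $k$ holomorphic one-forms on $\Sigma_k$ are anti-invariant, so the K\"unneth formula gives the stated Hodge numbers.
\end{proof}

\subsection{Complex structures on $T^6\times S^2$}

The last family concerns the following linear form on $\cH_4$:
\[
\psi:=h^{0,1}-h^{1,1}+h^{2,1}-h^{3,1}+h^{4,1}.
\]
It has the same value on the first two pages of the Fr\"olicher spectral sequence. To make it large with bounded Betti numbers, one therefore needs higher differentials of large rank.

\begin{prop}\label{prop:psi}
There are complex structures $X_k$ on $T^6\times S^2$ with $h^{p,0}(X_k)=0$ for $p\geq1$ and $\psi(X_k)\geq k+O(1)$.
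\end{prop}

\begin{proof}
Identify $H^1(T^6,\C)$ with $\C^3\oplus\C^3$, so that conjugation is $(v,w)\mapsto(\bar w,\bar v)$. The lines $\ell\subseteq\C^3$ which are isotropic for the standard bilinear form make up a conic, which we identify with $\CP^1$. Since $v\cdot\bar v>0$ for $v\neq0$, we have $\ell\cap\overline{\ell^\perp}=0$. So the subspace $\ell\oplus\ell^\perp$ meets its conjugate trivially.

Let $\cF=\cF_1\oplus\cF_2$ be the pullback of this subbundle under $t\mapsto t^k$, and put $X_k=X(\cF)$. Then $\cQ=\cQ_1\oplus\cQ_2$, where
\[
\cF_1=\Oh(-2k),\quad\cQ_1=\Oh(k)^2,\qquad\cF_2=\Oh(-k)^2,\quad\cQ_2=\Oh(2k).
\]
The map $\theta$ sends $\cF_i$ to $\cQ_i\otimes K$ and is nonzero on $\cF_1$.

We apply Lemma \ref{lem:tori}. The virtual bundle $\sum(-1)^p\Lambda^p\cF$ has rank and degree zero, so the Euler characteristics contribute $O(1)$ to the alternating sum. Therefore
\[
\psi(X_k)=\sum_{p=0}^4(-1)^p(a_p+c_p)+O(1),\qquad a_p=h^0(\ker\theta^{p,1}),\quad c_p=h^1(\coker\theta^{p,0}).
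\]
The relevant bundles are
\begin{align*}
\cF\otimes\cQ&=\Oh(-k)^2\oplus\Oh^5\oplus\Oh(k)^2,\\
\Lambda^2\cF\otimes\cQ&=\Oh(-2k)^4\oplus\Oh(-k)^4\oplus\Oh,\\
\Lambda^3\cF\otimes\cQ&=\Oh(-3k)^2\oplus\Oh(-2k).
\end{align*}
In the first line, the negative part is $\cF_1\otimes\cQ_1$ and the positive part is $\cF_2\otimes\cQ_2$. We now compute up to $O(1)$.

We have $a_0=h^0(\cQ)=4k$, and $a_p=0$ for $p\geq2$. Since $\Lambda^2\cQ_2=0$, the kernel of $\theta^{1,1}$ contains $\cF_2\otimes\cQ_2$. Thus $a_1=2k$.

Next, $c_0=c_1=0$ and $c_4=h^1(\Lambda^3\cF\otimes\cQ\otimes K)=8k$. Since $\Lambda^2\cF_1=0$, the image of $\theta^{2,0}$ has no component in $\cF_1\otimes\cQ_1\otimes K$. Thus $c_2=2k$.

Finally, $c_3$ is the dimension of the cokernel of $H^1(\theta^{3,0})$, whose target has dimension $12k$. The component of $\theta^{3,0}$ in $\Lambda^2\cF_2\otimes\cQ_1\otimes K=\Oh(-k-2)^2$ is nonzero. A nonzero map of line bundles on a curve is surjective on $H^1$, so $H^1(\theta^{3,0})$ has rank at least $k$. Thus $c_3\leq11k$.

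Summing up, $\psi(X_k)\geq4k-2k+2k-11k+8k+O(1)=k+O(1)$.
\end{proof}

\section{Bounded combinations of Hodge and Chern numbers}\label{sec:bounded}

The invariants listed in Theorem \ref{B} are Betti-bounded, classically or by Theorem \ref{A}. We prove the converse, starting with linear forms on $\cH_n$. The ring structure enters as follows: if $\lambda:\cH_n\to\Q$ is Betti-bounded and $P\in\cH_{n-m}$, then
\begin{equation}\label{eq:product}
\lambda(P\cdot\,\_\,):\cH_m\longrightarrow\Q\quad\text{is Betti-bounded.}
\end{equation}
For $P=h(X)$ this is a consequence of the K\"unneth formulas, and the general case follows by linearity.

We replace the generators $C,D$ of Theorem \ref{thm:ring} by $R=D+2C$ and $R'=AB-D+2C$, and set $T=C(A+B)$. Explicitly,
\[
R=x(1+y)^2z^2,\qquad R'=y(1+x)^2z^2,\qquad T=xy(1+x)(1+y)z^3.
\]

\begin{prop}\label{prop:3}
Every Betti-bounded linear form $\lambda$ on $\cH_3$ is a combination of the $h^{p,0}$ and $\chi$. In particular, it vanishes on $AR'$, $BR'$ and $T$.
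\end{prop}

\begin{proof}
The forms $h^{p,0}$, $\chi$, $h^{0,1}$, $h^{0,2}$ and $h^{1,1}$ are a basis of the dual of $\cH_3$. The first five are Betti-bounded, so we may assume that $\lambda$ involves only the last three. The coefficients of $h^{1,1}$, $h^{0,2}$ and $h^{0,1}$ vanish, in this order, by Proposition \ref{prop:h11}, \eqref{eq:K3} and \eqref{eq:T4}.
\end{proof}

\begin{prop}\label{prop:4}
Every Betti-bounded linear form $\lambda$ on $\cH_4$ is a combination of $h^{0,0}$, $h^{4,0}$, $\chi$ and $\sigma$. In particular, it vanishes on $R\cdot\cH_2$.
\end{prop}

\begin{proof}
By \eqref{eq:product} and Proposition \ref{prop:3}, $\lambda$ vanishes on
\[
A^2R',\quad ABR',\quad B^2R',\quad AT,\quad BT.
\]
These are linearly independent: setting $x=0$ shows that a relation cannot involve the first three, and $A,B$ are independent. Since $\dim\cH_4=13$, their annihilator has dimension $8$.

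The five elements are divisible by $y(1+x)$ and vanish at $(x,y)=(1,-1)$. So the annihilator contains the eight forms $h^{0,0},\dots,h^{4,0},\chi,\sigma,\psi$. These are independent. Indeed, the $h^{p,0}$ are independent and vanish on $x^2y^2z^4$, $(x+x^3)y^2z^4$ and $(y+x^4y^3)z^4$, where $(\chi,\sigma,\psi)$ takes the values $(1,1,0)$, $(-2,2,0)$ and $(-2,-2,1)$.

After subtracting a combination of $h^{0,0},h^{4,0},\chi,\sigma$, we thus have
\[
\lambda=\lambda_1h^{1,0}+\lambda_2h^{2,0}+\lambda_3h^{3,0}+\mu\,\psi.
\]
Proposition \ref{prop:psi} gives $\mu=0$. Proposition \ref{prop:h20} then gives $2\lambda_2+2\lambda_3=\lambda_2+2\lambda_3=0$, so $\lambda_2=\lambda_3=0$. Finally $\lambda_1=0$ by Proposition \ref{prop:h10}.

The last assertion holds because $h^{0,0}$, $h^{n,0}$, $\chi$ and $\sigma$ are multiplicative and vanish on $R$.
\end{proof}

No new examples are needed in higher dimensions.

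\begin{prop}\label{prop:n}
For $n\geq4$, every Betti-bounded linear form $\lambda$ on $\cH_n$ is a combination of $h^{0,0}$, $h^{n,0}$, $\chi$ and $\sigma$.
\end{prop}

\begin{proof}
The algebra $\cH_\ast$ is generated in degrees one and two, so $\cH_{n-2}=\cH_2\cdot\cH_{n-4}$. By \eqref{eq:product} and the last two propositions, $\lambda$ vanishes on the degree $n$ part of the ideal
\[
I=(R,\ AR',\ BR',\ T).
\]
Since $R+R'=AB+4C$, this ideal contains $AB(A+B)=(A+B)(R+R')-4T$. As $A,B,R,R'$ generate $\cH_\ast$, the quotient $\cH_n/I_n$ is spanned by $A^n$, $A^{n-1}B$, $B^n$ and, for even $n$, $(R')^{n/2}$. The space of Betti-bounded forms therefore has dimension at most $3$ for odd $n$ and at most $4$ for even $n$.

On $A^n$, $B^n$ and $A^{n-1}B$, the forms $h^{0,0}$, $h^{n,0}$ and $\chi$ are linearly independent and $\sigma$ vanishes. For even $n$, one has $\sigma((R')^{n/2})\neq0$. So the listed forms span this space.
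\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\lambda=\lambda_h+\lambda_c$ be Betti-bounded, where $\lambda_h$ is a linear combination of Hodge numbers and $\lambda_c$ one of Chern numbers. On projective manifolds $\lambda_h$ is Betti-bounded, hence so is $\lambda_c$. By Kotschick's theorem \cite{Kot}, $\lambda_c$ is then a linear combination of the numbers $\chi_p=\sum_q(-1)^qh^{p,q}$.

We recall the reason, to show that it applies to our notion of boundedness. For $m\geq3$, take bundles of rank $m-1$ on an abelian surface with $c_1=0$ and $c_2=k\gg0$. Their projectivizations have fixed Betti numbers, vanishing $\chi_p$, Chern numbers proportional to $k$ and nonzero Milnor number. So $\lambda_c$ vanishes on the ideal which they generate in the rational complex bordism ring, and this ideal is the common kernel of the $\chi_p$.

Thus $\lambda$ is a combination of Hodge numbers, and Propositions \ref{prop:3} and \ref{prop:n} prove the linear statement.

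Now consider polynomial functions on the $\Q$-vector space spanned by the tuples of Hodge and Chern numbers of $n$-folds. The Betti-bounded ones form a subalgebra $\mathcal B$. If $P\in\mathcal B$ and $v$ is the tuple of a manifold $X$, then $P(\,\_\,+jv)\in\mathcal B$ for all integers $j\geq0$, by taking disjoint unions with $j$ copies of $X$. The derivative $\partial_vP$ is a linear combination of these translates. Hence $\mathcal B$ is closed under all partial derivatives.

Choose linear coordinates $(s,t)$ such that the $s_i$ are a basis of the linear forms in $\mathcal B$. Suppose that $\mathcal B\neq\Q[s]$, and take $P\in\mathcal B\setminus\Q[s]$ of least degree. All its partial derivatives lie in $\Q[s]$, which forces $P=\sum a_it_i+P_0(s)$ with constants $a_i$, not all zero. Then $\sum a_it_i\in\mathcal B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The listed Hodge numbers are Betti-bounded by Theorem \ref{B} and Serre duality. Conversely, by \eqref{eq:T4} and Serre duality, every $h^{p,q}$ with $q\in\{1,2\}$ is unbounded on $T^4\times S^2$. Products with a fixed complex torus show that in dimension $n$, every $h^{p,q}$ with $0<q<n$ is unbounded on $T^{2n-2}\times S^2$. For $n\geq4$, products of the fourfolds of Proposition \ref{prop:h10} with a fixed complex torus do the same for $h^{p,0}=h^{n-p,n}$ with $0<p<n$.
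\end{proof}

\section{Some open problems}\label{sec:open}

We have not optimized the constants in Theorem \ref{A}. A quotient $\Gamma\backslash SL_2(\C)$ with $b_2=0$ has $h^{2,0}=3$, so the bound in Proposition \ref{prop:not1} is attained.

\begin{qu}
Does every connected threefold satisfy $h^{2,0}\leq b_2+3$?
\end{qu}

As in \cite{Ste}, one may ask the same questions for all cohomological invariants. The refined Betti numbers are Betti-bounded by definition, so the issue is the ranks of the Fr\"olicher differentials. On threefolds, Theorem \ref{A} bounds those starting in $E_1^{1,0}$ and $E_2^{0,1}$, since both end in bidegree $(2,0)$.

\begin{qu}
Is the rank of $d_2:E_2^{0,2}\to E_2^{2,1}$ Betti-bounded on threefolds? For $n\geq4$, is every Betti-bounded linear combination of cohomological invariants a combination of refined Betti numbers?
\end{qu}

Finally, the families in Propositions \ref{prop:h11} and \ref{prop:h20} have varying fundamental groups. We therefore do not know the analogue of Theorem \ref{C} for linear combinations. The following is a test case.

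\begin{qu}
For $n\geq4$, does $\sum_p(-1)^ph^{p,0}$ take only finitely many values on the complex structures of each closed smooth $2n$-manifold?
\end{qu}

\end{document}
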